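\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{informaltheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\bits}{\{0,1\}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\MG}{\operatorname{MG}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bw}{\operatorname{bw}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\one}{\mathbf 1}
\newcommand{\trans}{\mathsf T}
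\newcommand{\eps}{\varepsilon}

\title{How Far Matchgate Bases Collapse:\\
Sharp Exact Width on Every Finite Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A holographic algorithm carries each value of a finite domain on a block of Boolean matchgate wires. Liu and Meng recently showed that the number of wires cannot be bounded in terms of the domain size: some three-state languages of arity $a$ need $\Omega(2^{a/2}/a)$ wires in every exactly equivalent presentation. They left open whether the domain size and the arity together give any bound. We determine the worst case on every finite domain, including the leading constant. For each fixed $q\ge2$, the largest minimum exact common width of a matchgate-realizable language of arity at most $a$ on $q$ states is
\[
 (\sqrt2+o(1))\,\frac{q^{a/2}}{a}.
\]
The upper bound needs no hypothesis on ranks or on the number of labels, and integer-valued languages with $q+1$ labels attain it. On three states the worst case drops to $\Theta(2^{a/2})$ when some left label is not a product, and to $\Theta(2^{a/2}/a)$ when all right ports are rank-deficient. We also find the asymptotic width of the Liu--Meng family. The proofs rest on a decomposition of every base into clusters of nearby pure spinors, and on a Pfaffian interpolation theorem that meets the dimension count asymptotically for every table.
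\end{abstract}

\section{Introduction}

Valiant's holographic algorithms~\cite{Valiant08} evaluate a planar counting problem by turning each of its local constraints into a matchgate. One linear encoding, the \emph{base}, sends the $q$ domain values to tensors on $t$ Boolean wires, and all constraints must share it. The number $t$ is the \emph{width}. Collapse theorems reduce the width to $\lfloor\log_2q\rfloor$ under full-rank hypotheses~\cite{CaiLu09,CaiFu14,Chen16,Xia16}. Liu and Meng~\cite{LM} proved that without such hypotheses no function of $q$ suffices.

Their result leaves the true cost of a shared encoding undetermined. For their family, of arity $k+2$, the known bounds were $\Omega(2^{k/2}/k)$ and $2^k+3$. For general languages no upper bound was known, even with $q$ and the arity both fixed.

\subsection{The width question and our answer}

We use the measure of~\cite{LM}. The \emph{minimum exact common width} of a language is the least width of any presentation, on any finite domain, that gives every labelled planar instance the same value.

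\begin{informaltheorem}[Sharp exact width]
Fix $q\ge2$. Every matchgate-realizable language on $q$ states whose right labels have arity at most $a$ has a presentation of width $(\sqrt2+o(1))q^{a/2}/a$. Some integer-valued language with $q+1$ labels needs this width.
\end{informaltheorem}

For $q=3$ this raises the lower bound of~\cite{LM} from order $2^{a/2}/a$ to order $3^{a/2}/a$, and shows that it cannot be raised further. It also answers the bounded-arity question of~\cite[Section~11.2]{LM}: a bound $h(q,a)$ exists, whatever the number of labels and the size of their coefficients.

\subsection{What determines the growth rate?}

Our extremal languages have only unary labels on the left. The examples of~\cite{LM} have more structure: a binary left label couples different right vertices, and every port is rank-deficient. Each of these two features lowers the worst case, and we determine by how much.

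\begin{informaltheorem}[Three growth rates on three states]
For $q=3$ the worst-case width is as follows.
\begin{center}
\begin{tabular}{ll}
all languages & $(\sqrt2+o(1))\,3^{a/2}/a$\\[2pt]
some left label is not a product & $\Theta(2^{a/2})$\\[2pt]
every right port has rank at most two & $\Theta(2^{a/2}/a)$
\end{tabular}
\end{center}
The Liu--Meng family of arity $k+2$ has width $(\sqrt2+o(1))2^{k/2}/k$.
\end{informaltheorem}

The second rate is attained with the left family of~\cite{LM}. The third is attained in the ray-separable branch of their trichotomy, where they had asked whether the width is bounded~\cite[Section~11.1]{LM}. The last statement closes the gap recorded in~\cite[Section~11.4]{LM}.

\subsection{Proof architecture and technical ideas}

There are four steps.
\begin{enumerate}
\item \emph{Clusters.} Pure spinors that are far apart cannot take part in a short linear relation. Hence the part of a base used by the left labels splits into $p\le q$ independent clusters, each of which fits on $O(q^2)$ wires.
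\item \emph{Tags.} We re-encode a vector by its short core followed by a tag naming its cluster. A right label becomes a family of small matchgates indexed by the tags at its ports. Balanced branching programs realize any such family at width $O_q(p^{a/2})$.
\item \emph{Interpolation at the dimension bound.} The critical case is $p=q$, where a right label is an arbitrary table. We construct a Pfaffian on $(\sqrt2+o(1))q^{a/2}$ tag wires that represents the \emph{zero} table and has a surjective differential there. Every small table is then representable, and rescaling gives every table.
\item \emph{Counting.} A matchgate on $N$ wires has about $N^2/2$ parameters, so the number of wires in the third step cannot be reduced.
\end{enumerate}

\subsection{Relation to previous work}

The model and the lower-bound method, which extracts a table from closed stars and counts parameters, are due to Liu and Meng~\cite{LM}. Our lower bounds apply their method to larger sets of entries. We add a height estimate by the degree-counting argument familiar from Heintz and Schnorr~\cite{HS80}. The main new work is in the upper bounds. These use Xia's canonical form~\cite{Xia16} and the covers built from it in~\cite[Section~10]{LM}, but they allow several covers and join them with tags. Our separation lemma for pure spinors is in the spirit of bounds for linearly dependent points of Grassmannians~\cite{BP22}.

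The interpolation problem is a Pfaffian version of the read-$k$ determinants studied in~\cite{AJ15,HJ25}. Section~\ref{sec:balanced} adapts classical tools: the passage from branching programs to determinants~\cite{Valiant79}, and trees whose variable orders are permuted to spread the load~\cite{Shannon49,Burks55}. We claim no novelty for the square-root scale that they give.

The leading constant needs a different construction. Its aim follows Lupanov's asymptotically optimal circuit synthesis~\cite{Lupanov58}. Its matrix is modelled on odd ear decompositions and Tutte sets in matching theory~\cite{LP86}. First-order expansions along singular skew-symmetric matrices also occur, for another purpose, in~\cite{LMR13}.

\subsection{Organization}

Sections~\ref{sec:statement} and~\ref{sec:main} give the definitions and results, and Section~\ref{sec:technical} collects tools. Sections~\ref{sec:balanced} and~\ref{sec:sharp} prove the interpolation theorems. Section~\ref{sec:clusters} proves the general upper bounds and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:deficient} treats port-deficient languages, and Section~\ref{sec:discussion} lists what remains open.

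\section{Statement-Level Preliminaries}\label{sec:statement}

\subsection{Languages and presentations}

Put $D=\{0,\dots,q-1\}$ and $[n]=\{1,\dots,n\}$. A \emph{language} $\cF\mid\mathcal G$ consists of two finite labelled families of complex tensors over $D$. An instance is a plane bipartite graph with ordered ports, carrying labels from $\cF$ on the left and from $\mathcal G$ on the right. Its value is the full tensor contraction.

The \emph{rank of a port} is the rank of the flattening of that port against all others. A language is \emph{coupled} if some left label has a port of rank at least two, that is, if it is not a product of unary tensors. We write $\delta_i$ for the unary pin on state $i$. The binary tensor $X_{01}$ equals $1$ on $(0,1)$ and $(1,0)$, and $0$ elsewhere.

Let $\MG_n\subseteq\C^{\bits^n}$ be the set of signatures of planar matchgates with $n$ ordered external wires. It contains zero, and $\MG_0=\C$. A \emph{presentation} of width $t$ is a triple $(\cF,\cH,M)$ with $M\in\C^{q\times2^t}$ satisfying two conditions:
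\begin{itemize}
\item each $F\in\cF$ of arity $n$ has its \emph{lift} $FM^{\otimes n}$ in $\MG_{tn}$;
\item each $H\in\cH$, of declared arity $b$, lies in $\MG_{tb}$.
\end{itemize}
It presents the language with left labels $\cF$ and right labels $M^{\otimes b}H$. A language with a presentation is \emph{realizable}. The value of an instance equals the contraction of the lifts with the tensors $H$.

\subsection{Minimum width}

\begin{definition}[{\cite[Section~2.3]{LM}}]
Two languages, possibly on different finite domains, are \emph{exactly equivalent} if arity-preserving bijections of their left and right labels preserve the value of every planar instance. The \emph{minimum exact common width} $\bw$ of a realizable language is the least width of a presentation of an exactly equivalent language.
\end{definition}

Let $W_q(a)$ be the supremum of $\bw$ over all realizable languages on $q$ states whose right labels have arity at most $a$. The left arities and the number of labels are unrestricted. Throughout, $q\ge2$ and $a\ge1$. Implied constants are absolute unless they carry the subscript $q$.

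\subsection{Clusters}

Fix a presentation. A \emph{slice} of a lift at a port is the vector in $\C^{\bits^t}$ obtained by fixing the wires of all other ports. The slices at one port span its \emph{support}. Let $U\subseteq\row(M)$ be the sum of the supports of all ports of all lifts, so $\dim U\le q$. Choose a decomposition
\[
 U=U_1\oplus\dots\oplus U_p
\]
into as many nonzero subspaces as possible, subject to each support lying in a single summand. We call the $U_c$ \emph{clusters}. Each cluster is spanned by the slices that it contains. Each nonzero lift lies in some $U_{c_1}\otimes\dots\otimes U_{c_n}$.

\section{Main Results}\label{sec:main}

\subsection{Sharp exact width}

\begin{theorem}[Sharp exact width]\label{thm:main}
For every fixed $q\ge2$,
\[
 W_q(a)=\bigl(\sqrt2+O_q(a^{-1/2})\bigr)\frac{q^{a/2}}{a}.
\]
For all large $a$, the lower bound is attained by a language $\{\delta_0,\dots,\delta_{q-1}\}\mid\{B\}$, where $B$ has arity $a$ and positive integer entries of $O_q(a^2)$ bits. This language has a rational presentation with a base of full row rank.
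\end{theorem}

The next theorem, which is used in the proof, relates the exponential rate to the number of clusters.

\begin{theorem}[Cluster bound]\label{thm:cluster}
Consider a presentation on $q$ states with $p$ clusters and right arity at most $a$. If $p\le1$, then $\bw\le2(q-1)^2$. If $p\ge2$, then
\[
 \bw=O\bigl(q^2p^{\lceil a/2\rceil+1}\bigr).
\]
In particular, $W_q(a)=O(q^{\lceil a/2\rceil+3})$ for all $q$ and $a$.
\end{theorem}

\subsection{Coupled and port-deficient languages}

\begin{theorem}[Coupled languages]\label{thm:coupled}
Fix $q\ge3$. Every coupled realizable language on $q$ states with right arity at most $a$ has $\bw=O_q((q-1)^{a/2})$. For all large $a$ there is an integer-valued $B$ of arity $a$ such that $\{\delta_0,\dots,\delta_{q-1},X_{01}\}\mid\{B\}$ has a rational presentation with a base of full row rank and
\[
 \bw\ge\bigl(1-O_q(1/a)\bigr)(q-1)^{a/2-1}.
\]
\end{theorem}

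\begin{theorem}[Port-deficient languages]\label{thm:deficient}
Let $q=3$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If all right labels of a realizable language have arity at most $a$ and all their ports have rank at most two, then $\bw=O(2^{a/2}/a)$.
\item For all large $a$ there is an integer-valued $B$ of arity $a$ such that $\{\delta_0,\delta_1,\delta_2\}\mid\{B\}$ is realizable and has $\bw\ge(\sqrt2-O(1/a))2^{a/2}/a$. All ports of $B$ have rank two, the column spaces of their flattenings together span $\C^3$, and the base may be taken of full row rank.
\item The width $\mu_k$ of the language of arity $k+2$ in \textup{\cite[Theorem~3.1]{LM}} satisfies
\[
 \mu_k=\bigl(\sqrt2+O(k^{-1/2})\bigr)\frac{2^{k/2}}{k}.
\]
\end{enumerate}
\end{theorem}

\section{Technical Preliminaries}\label{sec:technical}

\subsection{Matchgates and ordered operations}

We write $e_y$ for a coordinate vector and $\langle u,h\rangle=\sum_yu(y)h(y)$. For a skew-symmetric matrix $A$, put $\Gamma_A(y)=\Pf A[\supp y]$. The empty Pfaffian is $1$, and Pfaffians of odd order are $0$. A \emph{matchgate matrix} is a matchgate signature with its first wires as row index and its remaining wires, reversed, as column index. We use the following standard facts; see~\cite{CG14,Xia16} and~\cite[Sections~4.3--4.4]{LM}.

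\begin{enumerate}[label=\textup{(M\arabic*)},series=facts]
\item\label{M1} A tensor $G$ lies in $\MG_n$ if and only if, for all words $\alpha,\beta$, with differing positions $i_1<\dots<i_l$,
\begin{equation}\label{eq:mgi}
 \sum_{j=1}^l(-1)^jG(\alpha^{i_j})G(\beta^{i_j})=0.
\end{equation}
Here $\alpha^i$ is $\alpha$ with bit $i$ flipped. A nonzero $G\in\MG_n$ is supported on words of one parity. Every $\Gamma_A$ is in $\MG_n$, and every $G\in\MG_n$ with $G(0^n)\ne0$ equals $G(0^n)\Gamma_A$ for some $A$. Rational signatures can be realized with rational weights.
\item\label{M2} Matchgate signatures are closed under scaling, cyclic rotation, reversal, pinning, and insertion of one signature between consecutive wires of another. They are also closed under applying a matchgate matrix, or its transpose, to consecutive wires. We call these operations \emph{planar composition}. The bit flip $X$ and the signed crossover $e_{yz}\mapsto(-1)^{yz}e_{zy}$ are matchgate matrices.
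\end{enumerate}

For $\lambda\in\C^{n-1}$ put $T_\lambda=\prod_{i<n}(I+\lambda_iX_iX_{i+1})$, where $X_i$ flips wire $i$. Each factor is a matchgate matrix, since the one nontrivial four-wire identity reads $1-\lambda_i^2+\lambda_i^2-1=0$. If all $\lambda_i\ne\pm1$, then $T_\lambda^{-1}$ is a scalar multiple of $T_{-\lambda}$.

\begin{lemma}[Generic chart]\label{lem:chart}
If $G\in\MG_n$ is even and nonzero, then $(GT_\lambda)(0^n)$ is a nonzero polynomial in $\lambda$. Consequently every even matchgate signature is a limit of signatures $\gamma\Gamma_A$ with $\gamma\in\C$.
\end{lemma}

\begin{proof}
Each even word arises from $0^n$ by flipping a unique set of adjacent pairs. So the coefficients of the polynomial are the even coordinates of $G$. Let $\lambda\to0$ through points where it is nonzero, and apply~\ref{M1}.
\end{proof}

\subsection{Pure spinors}

Identify $\C^{\bits^t}$ with the exterior algebra of $\C^t$. The creation and annihilation operators span a space $\mathcal V$ of dimension $2t$. It is closed under transposition, and $zz'+z'z$ is a nondegenerate symmetric scalar form on it. For $u\ne0$ the space $\Ann u=\{z\in\mathcal V:zu=0\}$ is isotropic, so its dimension is at most $t$. The vector $u$ is \emph{pure} if equality holds.

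\begin{enumerate}[resume*=facts]
\item\label{M3} A nonzero vector is pure if and only if it is in $\MG_t$. If $u$ is pure, the vectors killed by all of $\Ann u$ are the multiples of $u$. See~\cite{Chevalley} and~\cite[Section~4.4]{LM}.
\item\label{M4} If $K\subseteq\mathcal V$ is isotropic of dimension $t-s$, there are matchgate matrices $P\in\C^{2^s\times2^t}$ and $L\in\C^{2^t\times2^s}$ with $PL=I$ and $\row P=\{u:Ku=0\}$. See~\cite[Lemmas~10.4 and~10.6]{LM}.
\item\label{M5} A two-dimensional support of a lift is spanned by one even and one odd vector. This is the rank-two case of~\cite[Theorem~4.1]{Xia16}; see~\cite[Sections~4.4 and~4.7]{LM}.
\end{enumerate}

For pure $u,v$ define $\dist(u,v)=t-\dim(\Ann u\cap\Ann v)$. This satisfies the triangle inequality. If $u$ is pure, $z$ is isotropic and $zu\ne0$, then
\begin{equation}\label{eq:step}
 zu\text{ is pure}\qquad\text{and}\qquad\dist(u,zu)\le1,
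\end{equation}
because $\Ann(zu)$ contains both $\Ann u\cap z^\perp$ and the vector $z\notin\Ann u$.

\subsection{Tags and read-\texorpdfstring{$R$}{R} families}

For a positive integer $c$, define the \emph{tag} $\tau_c=e_{00}+c\,e_{11}\in\MG_2$.

\begin{definition}
Let $(G_x)_{x\in[p]^k}$ be a family of tensors on $n$ wires. A \emph{realization} is one matchgate signature with $n$ ordinary wires and some additional pairs of consecutive wires, each pair assigned to a variable $x_j$. Contracting every pair of every $x_j$ with $\tau_{x_j}$ must give $G_x$. Each pair \emph{reads} its variable once. The family is \emph{read-$R$} if some realization reads each variable at most $R$ times. For $n=0$ we speak of a read-$R$ function.
\end{definition}

The positions of the pairs are immaterial. Two signed crossovers move a pair past a wire, and their signs cancel when the pair carries $00$ or $11$. Hence realizations can be composed in the plane, and their numbers of reads add variable by variable. Extra pairs pinned to $00$ can be added freely.

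Our realizations come from Pfaffians. Let $A$ be skew-symmetric, indexed in order by $[n]$, a set $I$, and a set $E$ of consecutive pairs. Assign each pair $e\in E$ to a variable $x_{j(e)}$. Let $A^{[x]}$ be obtained by adding $x_{j(e)}^{-1}$ to the above-diagonal entry of each pair $e$, keeping skew-symmetry. Pinning the wires of $I$ to $1$ in $\Gamma_A$ realizes
\begin{equation}\label{eq:pfaffian}
\begin{aligned}
 G_x(y)&=\sum_{S\subseteq E}\Bigl(\prod_{e\in S}x_{j(e)}\Bigr)\Pf A[\supp y\cup I\cup S]\\
 &=\Bigl(\prod_{e\in E}x_{j(e)}\Bigr)\Pf A^{[x]}[\supp y\cup I\cup E].
\end{aligned}
\end{equation}
No signs occur, because deleting a matched consecutive pair does not change the sign of a Pfaffian term.

\section{Balanced Pfaffian Interpolation}\label{sec:balanced}

We first realize arbitrary families with the right order of reads. A \emph{branching program} is an acyclic directed graph whose edges carry constants or variables. Given $n$ sources and $n$ sinks, it computes the matrix $\Phi(x)$ whose $(i,l)$ entry is the total weight of all paths from source $i$ to sink $l$.

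\begin{lemma}\label{lem:abp}
If a branching program computes $\Phi(x)$, then the family $\Gamma_{\Phi(x)-\Phi(x)^\trans}$ has a realization that reads $x_j$ once for each edge carrying $x_j$.
\end{lemma}

\begin{proof}
Order the variable edges topologically. Record the total weights of paths of constant edges in four matrices: $\Phi_0$ from sources to sinks, $Y$ from sources to variable edges, $N$ between variable edges, and $Y'$ from variable edges to sinks. The matrix $N$ is strictly upper triangular. With $T=\operatorname{diag}(x_{j(e)}^{-1})-N$, the geometric series gives $\Phi=\Phi_0+YT^{-1}Y'$. Put
\[
 A^{[x]}=\begin{pmatrix}\Phi_0-\Phi_0^\trans&C\\-C^\trans&Z\end{pmatrix},\qquad
 Z=\begin{pmatrix}0&T\\-T^\trans&0\end{pmatrix},\qquad
 C=\begin{pmatrix}Y'^\trans&Y\end{pmatrix},
\]
and reorder the indices of $Z$ so that the two belonging to each variable edge are consecutive. Since $T$ is triangular, $\Pf Z=\prod_ex_{j(e)}^{-1}$. The Schur complement of $Z$ is
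\[
 \Phi_0-\Phi_0^\trans+CZ^{-1}C^\trans=\Phi-\Phi^\trans.
\]
Thus $\Pf A^{[x]}[S\cup E]=\Pf Z\cdot\Pf(\Phi-\Phi^\trans)[S]$ for every $S\subseteq[n]$. Apply~\eqref{eq:pfaffian} with $I=\varnothing$.
\end{proof}

\begin{proposition}[Balanced interpolation]\label{prop:balanced}
Let $k\ge1$ and $p,\rho\ge2$. Let $V_1,\dots,V_k$ be spaces of functions on $[p]$, each of dimension at most $\rho$. If all entries of an $n\times n$ skew-symmetric matrix $A(x)$ lie in $V_1\otimes\dots\otimes V_k$, then the family $\Gamma_{A(x)}$ is read-$R$ with
\[
 R=O\bigl(np\,\rho^{\lceil k/2\rceil}/k\bigr).
\]
Every function in $V_1\otimes\dots\otimes V_k$ is read-$O(p\rho^{\lceil k/2\rceil}/k)$. Rational data give rational realizations.
\end{proposition}

\begin{proof}
Choose $\rho$ functions spanning each $V_j$. For a set of $h\ge1$ variables, consider a complete $\rho$-ary tree of depth $h$ in which each variable is tested once on every root-to-leaf path. The edges below a node testing $x_j$ carry the $\rho$ chosen functions of $x_j$. The path weights are then all products of chosen functions, one for each variable.

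We claim that the tree can be chosen with at most $8\rho^h/h$ edges per variable. For $h\le8$ any fixed order works. Otherwise put $h_0=\lceil\log_2h\rceil\le h/2$ and test $h_0$ of the variables first. Each of them has at most $\rho^{h/2}\le2\rho^h/h$ edges. In the $\rho^{h_0}\ge h$ subtrees below, use the cyclic shifts of an order on the other $h-h_0$ variables, each shift at most $2\rho^{h_0}/(h-h_0)$ times. Each of these variables has at most
\[
 \frac{2\rho^{h_0}}{h-h_0}\sum_{l=1}^{h-h_0}\rho^l\le\frac{8\rho^h}{h}
\]
edges. This proves the claim.

Give each source such a tree on the first $\lceil k/2\rceil$ variables, directed away from the root. Give each sink such a tree on the remaining variables, directed toward the root. For $i<l$, join the leaves of source $i$ to those of sink $l$ by constant edges carrying the coefficients of $A_{il}$. Finally, a function of $x_j$ is a polynomial of degree less than $p$, so each tree edge can be replaced by a program with $p-1$ variable edges. Lemma~\ref{lem:abp} gives the first assertion. For a single function, take $n=2$ and pin both wires to $1$. All steps preserve rationality.
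\end{proof}

\begin{corollary}[Controlled matchgates]\label{cor:controlled}
Let $k\ge1$ and $p\ge2$. A family $(G_x)_{x\in[p]^k}$ in $\MG_n$ whose nonzero members have the same parity is read-$O((n+1)p^{\lceil k/2\rceil+1}/k)$.
\end{corollary}

\begin{proof}
After flipping one wire we may assume that the parity is even. By Lemma~\ref{lem:chart}, one invertible $T_\lambda$ makes $(G_xT_\lambda)(0^n)\ne0$ for all nonzero $G_x$. Hence $G_x=\gamma(x)\Gamma_{A(x)}T_\lambda^{-1}$, where we take $\gamma(x)=0$ and $A(x)=0$ if $G_x=0$. Apply Proposition~\ref{prop:balanced} with $\rho=p$ to $\gamma$ and to $A$, and compose.
\end{proof}

\section{Interpolation at the Dimension Bound}\label{sec:sharp}

The construction above stores a table in the entries between two trees and leaves much of the matrix unused. To obtain the optimal constant, almost every entry must act as an independent parameter.

\begin{theorem}[Sharp interpolation]\label{thm:sharp}
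Fix $q\ge2$. Every function $f\colon[q]^k\to\C$ is read-$R$ with
\[
 R=\Bigl(\frac1{\sqrt2}+O_q(k^{-1/2})\Bigr)\frac{q^{k/2}}{k}.
\]
\end{theorem}

We will build a matrix $A_0^{[x]}$ of corank two for every $x$. The derivative of the Pfaffian at this matrix is determined by its kernel. We first show how to prescribe kernel vectors, using one wire for each prescribed coordinate.

\subsection{Programs as kernel vectors}

Give $\C^{2e+1}$ the coordinates $\xi_0,\xi_1,\xi_1',\dots,\xi_e,\xi_e'$. A \emph{paired program} with $e$ steps defines a map $\phi\colon[q]^k\to\C^{2e+1}$ by
\begin{equation}\label{eq:program}
 \xi_0(\phi)=1,\qquad
 \xi_\nu(\phi)=x_{j(\nu)}\ell_\nu(\phi),\qquad
 \xi_\nu'(\phi)=x_{j(\nu)}\ell_\nu'(\phi).
\end{equation}
Here $\ell_\nu,\ell_\nu'$ are constant linear forms in $\xi_0$ and the coordinates of the steps before $\nu$. Step $\nu$ \emph{reads} $x_{j(\nu)}$. The program \emph{computes} every linear combination of the coordinates of $\phi$. Thus, once $g$ and $g'$ are computed, one further step computes both $x_jg$ and $x_jg'$.

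Associate with the program the alternating form
\[
 \omega_{\eps,x}=\sum_{\nu=1}^e\eps^{2\nu}
 \bigl(x_{j(\nu)}^{-1}\,\xi_\nu\wedge\xi_\nu'-\ell_\nu\wedge\xi_\nu'-\xi_\nu\wedge\ell_\nu'\bigr).
\]

\begin{lemma}\label{lem:kernel}
For every $x$ and all small $\eps\ne0$, the kernel of $\omega_{\eps,x}$ is a line. It has a generator that tends to $\phi(x)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Pair a kernel vector $v$ with the two basis vectors of step $\nu$ and divide by $\eps^{2\nu}$. Earlier summands do not involve these coordinates, and later ones carry higher powers of $\eps$. We obtain the linear equations
\[
 x_{j(\nu)}^{-1}\xi_\nu(v)-\ell_\nu(v)+O(\eps^2)=0,\qquad
 x_{j(\nu)}^{-1}\xi_\nu'(v)-\ell_\nu'(v)+O(\eps^2)=0.
\]
At $\eps=0$, these $2e$ equations together with $\xi_0(v)=1$ form the nonsingular triangular system~\eqref{eq:program}. So for small $\eps$ the $2e$ equations define a line with a generator tending to $\phi(x)$. The kernel is contained in this line. It is nonzero because the dimension $2e+1$ is odd.
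\end{proof}

\subsection{A surjectivity criterion}

Two programs would use only the entries between them, at most about half of the matrix. We therefore use many programs and let the input choose the two that are active.

\begin{proposition}\label{prop:criterion}
Let $\phi^1,\dots,\phi^m$ be paired programs with $m\ge2$. Let $\pi$ assign to each $x\in[q]^k$ a two-element subset of $[m]$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item program $i$ computes the function $\one[i\notin\pi(x)]$; and
\item for all $i<l$, the tensors $\phi^i(x)\otimes\phi^l(x)$ with $\pi(x)=\{i,l\}$ are linearly independent.
\end{enumerate}
If the programs together read each variable at most $R$ times, then every function on $[q]^k$ is read-$R$.
\end{proposition}

\begin{proof}
By (a) there are linear forms $\chi_i$ with $\chi_i(\phi^i(x))=\one[i\notin\pi(x)]$. Take the direct sum of the spaces of the $m$ programs, and add $m-2$ coordinates $\eta_0,\dots,\eta_{m-3}$. The total dimension is even. On this space put
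\[
 \Omega_{\eps,x}=\sum_{i=1}^m\omega^i_{\eps,x}
 +\sum_{\mu=0}^{m-3}\eta_\mu\wedge\sum_{i=1}^mi^\mu\chi_i.
\]

\emph{The kernel.} Fix $x$ and a small $\eps\ne0$. Let $w_i$ be the kernel generator of $\omega^i_{\eps,x}$ from Lemma~\ref{lem:kernel}, so that $\chi_i(w_i)\to\one[i\notin\pi(x)]$. If $v\in\ker\Omega_{\eps,x}$, pairing $v$ with $w_i$ gives
\[
 \Bigl(\sum_{\mu=0}^{m-3}\eta_\mu(v)\,i^\mu\Bigr)\chi_i(w_i)=0.
\]
The polynomial in parentheses has degree at most $m-3$ and vanishes at the $m-2$ indices $i\notin\pi(x)$. Hence all $\eta_\mu(v)$ are zero. It follows that the kernel consists exactly of the vectors $\sum_ic_iw_i$ with
\[
 \sum_{i=1}^mi^\mu\chi_i(w_i)\,c_i=0\qquad(0\le\mu\le m-3).
\]
Write $\pi(x)=\{i,l\}$ with $i<l$. Columns $i$ and $l$ of this system tend to zero, and the other columns tend to an invertible Vandermonde matrix. So the kernel has dimension exactly two. It has a basis $v_x,v_x'$ tending to $\phi^i(x),\phi^l(x)$.

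The limits $\phi^i(x)\wedge\phi^l(x)$ belonging to different pairs $\{i,l\}$ lie in different summands of the exterior square. By (b), all $q^k$ limits are therefore linearly independent. Fix $\eps\ne0$ so small that the bivectors $v_x\wedge v_x'$ are linearly independent too.

\emph{The differential.} Use $\eps^\nu\xi_\nu$ and $\eps^\nu\xi_\nu'$ as coordinates for step $\nu$ of each program. In these coordinates the matrix of $\Omega_{\eps,x}$ is $A_0^{[x]}$ for a constant matrix $A_0$. It has one pair for each step, and $I$ consists of the $m$ coordinates $\xi_0$ and the $m-2$ coordinates $\eta_\mu$. On the space of all skew-symmetric matrices of this size, consider the polynomial map
\[
 \Psi(A)=\bigl(\Pf A^{[x]}\bigr)_{x\in[q]^k}.
\]
Since every $A_0^{[x]}$ is singular, $\Psi(A_0)=0$. Expanding the Pfaffian in a basis that begins with $v_x,v_x'$ gives
\[
 \frac{d}{du}\Big|_{u=0}\Pf\bigl(A_0^{[x]}+uC\bigr)=\gamma_x\,v_x^\trans Cv_x'.
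\]
Here $\gamma_x\ne0$, because the form is nondegenerate on the remaining basis vectors. These $q^k$ functionals of $C$ are linearly independent. Thus the differential of $\Psi$ at $A_0$ is surjective, and by the implicit function theorem the image of $\Psi$ contains a neighbourhood of zero.

For any function $f$, the function $f(x)/\prod_{e\in E}x_{j(e)}$ is therefore a scalar multiple of some $\Psi(A)$. Equation~\eqref{eq:pfaffian} with $n=0$, followed by a scaling, realizes $f$.
\end{proof}

\subsection{Choosing the programs}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume that $k$ is large. Choose $\kappa\equiv k\pmod2$ with $k\le q^\kappa<q^2k$. Let $m$ be least with $\binom m2\ge q^\kappa$, and put
\[
 h=(k-\kappa)/2,\qquad d=\lfloor2h/m\rfloor.
\]
Both $m$ and $d$ are $\Theta_q(\sqrt k)$, and
\begin{equation}\label{eq:parameters}
 m=\bigl(1+O_q(k^{-1/2})\bigr)\sqrt2\,q^{\kappa/2},\qquad
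 d=\bigl(1+O_q(k^{-1/2})\bigr)\,k/m.
\end{equation}

Let $Z$ be a set of $\kappa$ variables. Among the other $2h$ variables choose disjoint sets $Y_1,\dots,Y_m$ of size $d$. Assign distinct pairs $\pi(\zeta)\subseteq[m]$ to the words $\zeta\in[q]^Z$, and put $\pi(x)=\pi(x_Z)$. If $\pi(\zeta)=\{i,l\}$, split the variables outside $Z\cup Y_i\cup Y_l$ into two ordered lists $J_{\zeta,i}$ and $J_{\zeta,l}$, each of length $h-d$. Program $i$ has two stages.

\emph{First stage.} For each $\alpha\in\{0,\dots,q-1\}^{h-d}$, compute the \emph{seed}
\[
 \sigma_{i,\alpha}(x)=\sum_{\zeta:\ i\in\pi(\zeta)}\one[x_Z=\zeta]\;x_{J_{\zeta,i}}^{\alpha},
\]
where $x_J^\alpha$ is the monomial with exponents $\alpha$ in the variables of $J$. Each summand is a constant times a product of univariate linear factors, with at most $q-1$ factors in any variable. We compute it with one step per factor. Over all programs there are $2q^{\kappa+h-d}$ summands. So this stage reads each variable at most $2q^{\kappa+h-d+1}$ times in total.

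\emph{Second stage.} Compute $\sigma_{i,\alpha}x_{Y_i}^\beta$ for all $\alpha$ and all $\beta\in\{0,\dots,q-1\}^{Y_i}$, as follows. Group the seeds into $\lceil q^{h-d}/2\rceil$ couples, repeating one seed if necessary. Given a couple $(\sigma,\sigma')$ and an order on $Y_i$, one step computes $\sigma x_{Y_i}^\beta$ and $\sigma'x_{Y_i}^\beta$ for each $\beta\ne0$. It multiplies two earlier functions by the last variable that occurs in $\beta$.

Distribute the $d$ cyclic shifts of the order evenly among the couples. In $d$ couples with distinct shifts, each variable of $Y_i$ occupies each position once, so it is read $q^d-1$ times. The sets $Y_i$ are disjoint. Hence this stage reads each variable at most
\[
 \Bigl(\frac{q^{h-d}}{2d}+2\Bigr)q^d=\frac{q^h}{2d}+2q^d
\]
times in total.

We check the hypotheses of Proposition~\ref{prop:criterion}. Condition (a) holds because $1-\sigma_{i,0}=\one[i\notin\pi(x)]$. For (b), let $\pi(\zeta)=\{i,l\}$ and restrict to the inputs with $x_Z=\zeta$. There, program $i$ computes every monomial with exponents less than $q$ in the variables of $J_{\zeta,i}\cup Y_i$. Program $l$ does the same for the complementary $h$ variables. The products span all functions on this set of inputs, which is equivalent to (b). For pairs outside the image of $\pi$, condition (b) is vacuous.

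Finally, $d=\Theta_q(\sqrt k)$ makes $2q^d$ and $2q^{\kappa+h-d+1}$ smaller than $q^h/d$ by more than any power of $k$. By~\eqref{eq:parameters}, the number of reads is at most
\[
 \bigl(1+O_q(k^{-1/2})\bigr)\frac{q^{(k-\kappa)/2}\,m}{2k}
 =\Bigl(\frac1{\sqrt2}+O_q(k^{-1/2})\Bigr)\frac{q^{k/2}}{k}.\qedhere
\]
\end{proof}

\section{Clusters and the General Upper Bound}\label{sec:clusters}

The last two sections handle tables and families of small matchgates. We now reduce an arbitrary presentation to these objects.

\subsection{Every cluster has a small cover}

\begin{lemma}[Separation]\label{lem:separation}
Let $S,T$ be finite sets of pure spinors whose spans share a nonzero vector. Then $\dist(u,v)\le2(|S|+|T|-2)$ for some $u\in S$ and $v\in T$.
\end{lemma}

\begin{proof}
We induct on $|S|+|T|$. The case $|S|=|T|=1$ is clear, so by symmetry assume $|S|\ge2$. Let $y$ be the shared vector and pick $u_0\in S$. If $y\in\C u_0$, replace $S$ by $\{u_0\}$.

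Otherwise~\ref{M3} gives $z\in\Ann u_0$ with $zy\ne0$. By~\eqref{eq:step}, the sets $zS\setminus\{0\}$ and $zT\setminus\{0\}$ consist of pure spinors. Their spans share $zy$, and the first has fewer elements than $S$. Induction gives $u,v$ with $\dist(zu,zv)\le2(|S|+|T|-3)$. By~\eqref{eq:step}, $\dist(u,v)$ is larger by at most two.
\end{proof}

\begin{lemma}[Neighbouring slices]\label{lem:slices}
Any two nonzero slices at one port of a lift are joined by a sequence of nonzero slices at that port, with consecutive distances at most two.
\end{lemma}

\begin{proof}
Rotate the lift $G$ so that the port comes first. Write $G_y=G(\cdot,y)$; these slices are pure or zero. Suppose that $G(x,y)G(x',y')\ne0$ and that $y,y'$ differ at position $i$. Apply~\eqref{eq:mgi} to the words $(x,y)^i$ and $(x',y')^i$. The term for $i$ is nonzero, so some other term is nonzero. This gives a word $y''$ with $G_{y''}\ne0$ that is closer to $y'$ than $y$ is and differs from $y$ in $e\le2$ positions.

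It remains to bound $\dist(G_y,G_{y''})$. Outside the port, pin the wires on which $y$ and $y''$ agree. The result is a pure spinor on $t+e$ wires. The operators of the first $t$ wires form a subspace of codimension $2e$, which meets its annihilator in dimension at least $t-e$. These operators act on each slice separately, so the intersection kills both $G_y$ and $G_{y''}$.
\end{proof}

\begin{proposition}[Cluster covers]\label{prop:covers}
Put $s=2(q-1)^2$ and suppose $t\ge s$. For each cluster $U_c$ there are parity-preserving matchgate matrices $P_c\in\C^{2^s\times2^t}$ and $L_c\in\C^{2^t\times2^s}$ such that $uL_cP_c=u$ for all $u\in U_c$.
\end{proposition}

\begin{proof}
Form a graph on the nonzero slices in $U_c$, joining two when their distance is at most $2(q-1)$.

The spans of its components are linearly independent. Otherwise, choose a basis of slices for each span, and take a minimal dependent subfamily of these bases. It has at most $q+1$ members and meets at least two components. Split it into the members of one component and the rest. The two parts have a common nonzero vector in their spans, so Lemma~\ref{lem:separation} gives an edge between them, a contradiction.

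By Lemma~\ref{lem:slices}, each support in $U_c$ lies in the span of one component. Since the number of clusters is maximal, the graph is connected.

Now enlarge a subspace $U'\subseteq U_c$ one slice at a time, starting from the span of one slice. While $U'\ne U_c$, there are adjacent slices $u\in U'$ and $v\notin U'$. The common annihilator of $U'$ lies in $\Ann u$. So adding $v$ lowers its dimension by at most $\dist(u,v)\le2(q-1)$. After at most $q-1$ steps we see that $U_c$ is killed by an isotropic space of dimension $t-s$.

Take $P_c,L_c$ from~\ref{M4}. Then $U_c\subseteq\row P_c$ and $P_cL_c=I$, which gives $uL_cP_c=u$. If $P_c$ reverses parity, then so does $L_c$, and we compose both with a flip of one of the $s$ wires.
\end{proof}

\subsection{Re-encoding with tags}

\begin{lemma}[Re-encoding]\label{lem:reencode}
Suppose $p\ge1$, and let $\theta_c\colon U_c\to\C^{\bits^s}$ be linear maps, for some $s\ge0$. Assume that
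\begin{enumerate}[label=\textup{(\alph*)}]
\item each lift in $U_{c_1}\otimes\dots\otimes U_{c_n}$ is sent into $\MG_{sn}$ by $\theta_{c_1}\otimes\dots\otimes\theta_{c_n}$; and
\item for each $H\in\cH$, of arity $b$, there is a read-$R$ family $(G_c)_{c\in[p]^b}$ on $sb$ wires with
\begin{equation}\label{eq:reencode}
 \Bigl\langle\bigotimes_j\theta_{c_j}u_j,\;G_c\Bigr\rangle
 =\Bigl\langle\bigotimes_ju_j,\;H\Bigr\rangle
 \qquad\text{for all }u_j\in U_{c_j}.
\end{equation}
\end{enumerate}
Then $\bw\le s+2R$.
\end{lemma}

\begin{proof}
Take as the new domain a union of bases of the clusters. The base row of a basis vector $u\in U_c$ is $\theta_cu\otimes\tau_c^{\otimes R}$. The new left labels are the old lifts written in this basis. Their new lifts are the signatures in (a) with tags inserted, so they are matchgates.

Replace $H$ by a realization of $(G_c)$ that has exactly $R$ pairs for variable $j$, placed at the end of block $j$. By~\eqref{eq:reencode}, the induced right label is the restriction to $U$ of the multilinear form defined by $H$. Every old lift lies in a tensor power of $U$, so all instance values are preserved.
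\end{proof}

We use two choices of $\theta_c$, and both satisfy (a).
\begin{itemize}
\item The \emph{core encoding} is $\theta_cu=uL_c$, with $s=2(q-1)^2$ and $L_c$ from Proposition~\ref{prop:covers}.
\item The \emph{scalar encoding} applies when every cluster is a line $\C u_c$. It has $s=0$ and $\theta_cu_c=1$. Condition (b) then asks that the function $c\mapsto\langle\bigotimes_ju_{c_j},H\rangle$ be read-$R$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
If $p=0$, every instance with an edge has value zero, and a zero base of width zero suffices. If $t\le s=2(q-1)^2$, there is nothing to prove. Otherwise use the core encoding and put
\[
 G_c=(P_{c_1}\otimes\dots\otimes P_{c_b})H\in\MG_{sb}.
\]
Equation~\eqref{eq:reencode} holds because $uL_cP_c=u$. All nonzero $G_c$ have the parity of $H$. If $p=1$ or $b=0$, the family is constant and needs no reads. Otherwise Corollary~\ref{cor:controlled} shows that it is read-$R$ with
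\[
 R=O\bigl((sb+1)p^{\lceil b/2\rceil+1}/b\bigr)=O\bigl(q^2p^{\lceil a/2\rceil+1}\bigr).
\]
Apply Lemma~\ref{lem:reencode}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:coupled}]
If $p\le q-1$, Theorem~\ref{thm:cluster} gives $\bw=O_q((q-1)^{a/2})$, which is less than $q^{a/2}/a$ for large $a$.

If $p=q$, every cluster is a line, and we use the scalar encoding. Regard each function of $b\le a$ variables as a function of $a$ variables and apply Theorem~\ref{thm:sharp}. Then contract the pairs of the surplus variables with $\tau_1$. Lemma~\ref{lem:reencode} gives
\[
 \bw\le2R=\bigl(\sqrt2+O_q(a^{-1/2})\bigr)q^{a/2}/a.
\]

Finally, $p=q$ forces $M$ to have full row rank and all supports to have dimension at most one. Then all left ports have rank at most one. So a coupled language has $p\le q-1$.
\end{proof}

\section{The Lower Bounds}\label{sec:lower}

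We first record two ways to turn a read-$R$ family into a language.

\begin{lemma}[Presentations]\label{lem:present}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Identify state $i$ with the value $i+1$. If $B\colon D^a\to\C$ is read-$R$, then $\{\delta_0,\dots,\delta_{q-1}\}\mid\{B\}$ has a presentation of width $2R$.
\item Give state $i$ the marker $m(i)=\one[i=1]$ and the class $c(i)=\max\{i,1\}$. Let $(G_c)_{c\in[q-1]^a}$ be a read-$R$ family on $a$ wires. Put $B(w)=G_{c(w)}(m(w))$, with $c$ and $m$ applied coordinatewise. Then $\{\delta_0,\dots,\delta_{q-1},X_{01}\}\mid\{B\}$ has a presentation of width $2R+1$.
\end{enumerate}
In both cases the base has full row rank if $R\ge q-1$, and the presentation is rational if the realization is.
\end{lemma}

\begin{proof}
Use the rows $\tau_{i+1}^{\otimes R}$ in (a) and $e_{m(i)}\otimes\tau_{c(i)}^{\otimes R}$ in (b). The pins lift to these rows. The label $X_{01}$ lifts to $e_{01}+e_{10}$ with $\tau_1^{\otimes R}$ inserted after each wire. On the right use the given realization, with the pairs of variable $j$ in block $j$. The rank statement follows from the Vandermonde determinant.
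\end{proof}

The next lemma is the star argument of~\cite[Sections~5, 6 and~9]{LM}, with a degree bound added.

\begin{lemma}[Star obstruction]\label{lem:star}
Fix $q$ and let $a$ be large. Let $\cW\subseteq D^a$ have $n\ge2^a$ elements. There is a nonzero polynomial $\Pi$ on $\C^\cW$, of degree $2^{O_q(a^2)}$, with the following property. If a realizable language has all $q$ pins on the left and a right label $B$ of arity $a$ with $\Pi(B|_\cW)\ne0$, then
\[
 \bw\ge\bigl(1-O_q(1/a)\bigr)\frac{\sqrt{2n}}{a}.
\]
\end{lemma}

\begin{proof}
Let $r$ be the largest integer with
\[
 \Delta:=q\Bigl(1+\binom r2\Bigr)+1+\binom{ar}2\le\Bigl(1-\frac1a\Bigr)n.
\]
Then $r\ge1$ and $r+1\ge(1-O_q(1/a))\sqrt{2n}/a$. It suffices to find $\Pi$ that vanishes at $B|_\cW$ whenever $\bw\le r$.

Suppose $\bw\le r$. Adding wires pinned to $0$, we obtain an equivalent presentation of width exactly $r$. Let $g_i\in\MG_r$ be its lift of the label $\delta_i$, and let $H\in\MG_{ar}$ be its signature for the label $B$. The star with centre $B$ and leaves $\delta_{w_1},\dots,\delta_{w_a}$ gives
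\[
 B(w)=\langle g_{w_1}\otimes\dots\otimes g_{w_a},H\rangle.
\]
By Lemma~\ref{lem:chart}, each of these $q+1$ signatures is a limit of signatures $\gamma\Gamma_A$, with the first wire flipped if it is odd. So $B|_\cW$ lies in the closure of the image of one of $2^{q+1}$ polynomial maps $\C^\Delta\to\C^n$, one for each choice of parities. These maps have degree at most $d=ar+a+1=2^{O_q(a)}$.

Put $T=(dn)^a$. The polynomials on $\C^n$ of degree less than $T$ in each variable form a space of dimension $T^n$. Their compositions with one of our maps lie in a space of dimension at most
\[
 (dnT)^\Delta\le(dn)^{(a+1)(1-1/a)n}<T^n.
\]
Hence some nonzero polynomial of this kind vanishes on the image, and so on its closure. Let $\Pi$ be the product of the resulting $2^{q+1}$ polynomials.
\end{proof}

A nonzero polynomial of degree $N$ is nonzero at some point with coordinates in $[N+1]$. We use this in each of the following proofs.

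\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Take $\cW=D^a$. Choose $B$ with positive integer entries of size $2^{O_q(a^2)}$ and $\Pi(B)\ne0$. Proposition~\ref{prop:balanced} and Lemma~\ref{lem:present}(a) give a rational presentation with a base of full row rank. Lemma~\ref{lem:star} with $n=q^a$ gives the bound.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:coupled}]
Let $\cW$ consist of the words in which state $1$ occurs exactly twice, so $n=\binom a2(q-1)^{a-2}$. Choose an integer point $f\in\C^\cW$ with $\Pi(f)\ne0$.

A word $w\in\cW$ is determined by $c(w)$ and the positions $i<l$ of its two ones. So we may define skew-symmetric $a\times a$ matrices $A(c)$ by $A(c(w))_{il}=f(w)$, with all other entries above the diagonal zero. Proposition~\ref{prop:balanced} gives a rational realization of $G_c=\Gamma_{A(c)}$. The label $B$ of Lemma~\ref{lem:present}(b) is integer-valued and equals $f$ on $\cW$. Apply Lemma~\ref{lem:star}, noting that $\sqrt{2n}/a=(1-O(1/a))(q-1)^{a/2-1}$.
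\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deficient}\textup{(ii)}]
Take $\cW=\{0,1\}\times\{0,2\}^{a-1}$ and let $B$ vanish outside $\cW$. Choose integer values on $\cW$ at which $\Pi$ is nonzero, as is one $2\times2$ minor of each port flattening. The column space is then spanned by $e_0,e_1$ at the first port, and by $e_0,e_2$ at the others. Proposition~\ref{prop:balanced} and Lemma~\ref{lem:present}(a) give the presentation. Apply Lemma~\ref{lem:star} with $n=2^a$.
\end{proof}

\section{The Port-Deficient Boundary}\label{sec:deficient}

It remains to prove the upper bounds in the class considered by Liu and Meng. We begin with their own family.

\begin{proof}[Proof of Theorem~\ref{thm:deficient}\textup{(iii)}]
Their language is $\{\delta_0,\delta_1,\delta_2,X_{01}\}\mid\{B_k\}$. By~\cite[Proposition~8.1]{LM}, there are a table $f$ on $\bits^k$ and an index $j$ such that the only nonzero entries of $B_k$ are
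\[
 B_k(0,0,2x)=f(x),\qquad B_k(1,1,2x)=(1+x_j)f(x)\qquad(x\in\bits^k).
\]
This is the label that Lemma~\ref{lem:present}(b) produces from the family
\[
 G_{c_1,c_2,c'}=(2-c_1)(2-c_2)\,f(c_1'-1,\dots,c_k'-1)\;\tau_{c_j'}\otimes e_{0^k},
\]
where $c_1,c_2\in[2]$ and $c'\in[2]^k$. By Lemma~\ref{lem:abp}, the factors $2-c_1$, $2-c_2$ and $\tau_{c_j'}$ each need one read. Apply Theorem~\ref{thm:sharp} with $q=2$ to $f$. This gives $\mu_k\le(\sqrt2+O(k^{-1/2}))2^{k/2}/k$. The bound $\mu_k\ge\sqrt{(2^k-3)/(1+k^2/2)}$ of~\cite[Theorem~3.1]{LM} matches it.
\end{proof}

For a general port-deficient language, Theorem~\ref{thm:cluster} is too weak. The main case has a two-dimensional cluster and a line. We will see that each port then either supplies a binary control or keeps its core wires, but never needs to do both.

\begin{proof}[Proof of Theorem~\ref{thm:deficient}\textup{(i)}]
Each $H\in\cH$, of arity $b\ge1$, defines a multilinear form on $U$. Since $U\subseteq\row M$, all ports of this form have rank at most two. As $2^{b/2}/b=O(2^{a/2}/a)$, it suffices to use $O(2^{b/2}/b)$ reads for $H$.

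If $p\le1$, apply Theorem~\ref{thm:cluster}. If $p\ge2$ and all clusters are lines, use the scalar encoding and Proposition~\ref{prop:balanced} with $\rho=2$. In the remaining case $U=U_1\oplus\C\ell$, where $\dim U_1=2$ and $\ell$ is pure. We may assume $t>s=8$, and we use the core encoding.

\emph{Every nonzero vector of $U_1$ with a definite parity is pure.} This is clear if $U_1$ is spanned by slices of opposite parities. Otherwise~\ref{M5} shows that all nonzero supports in $U_1$ are lines. There are at least three such lines, since $U_1$ cannot be split. The quadrics~\eqref{eq:mgi} vanish on three lines of the plane $U_1$, so they vanish on all of it.

\emph{Two kinds of ports.} Let $N_j\subseteq U$ be the kernel of the form at port $j$. It is nonzero. It is spanned by vectors of definite parity, because $H$ has a parity and $U$ is spanned by pure spinors. Let $h$ be a multiple of a coordinate vector with $\langle\ell L_2,h\rangle=1$. It has the parity of $\ell$.

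Call port $j$ \emph{free} if $N_j\cap U_1=0$. Then $\ell-v_j\in N_j$ for some $v_j\in U_1$ that is zero or has the parity of $\ell$. In particular $v_j\in\MG_t$. Define $2^s\times2^s$ matrices
\[
 T_{j,1}=I,\qquad T_{j,2}=h\,(v_jL_1),
\]
the second being a column times a row. For $c\in[2]$ and $u\in U_c$ we have
\begin{equation}\label{eq:free}
 uL_cT_{j,c}P_1\equiv u\pmod{N_j}.
\end{equation}

Call every other port a \emph{control}. At such a port choose a basis $n_j,w_{j,1}$ of $U_1$ consisting of pure spinors, with $n_j\in N_j$. Put $w_{j,2}=\ell$. The pure spinors $n_jL_1$ and $w_{j,1}L_1$ are independent, so by~\ref{M3} some isotropic $z$ kills the first but not the second. By~\eqref{eq:step}, a suitable multiple $h_{j,1}$ of some $z^\trans e_y$ is pure and satisfies
\[
 \langle n_jL_1,h_{j,1}\rangle=0,\qquad\langle w_{j,1}L_1,h_{j,1}\rangle=1.
\]
Put $h_{j,2}=h$. Let $\sigma_{j,c}\in\bits$ be the parity of $w_{j,c}$, and define the $2^s\times2$ matrix $T_{j,c}=h_{j,c}\,e_{\sigma_{j,c}}^\trans$. Every $u\in U_c$ then satisfies, for one scalar $\lambda$,
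\begin{equation}\label{eq:control}
 u\equiv\lambda w_{j,c}\pmod{N_j},\qquad uL_cT_{j,c}=\lambda e_{\sigma_{j,c}}.
\end{equation}
At both kinds of port the $T_{j,c}$ are parity-preserving matchgate matrices of bounded size. By Corollary~\ref{cor:controlled}, each family $(T_{j,c})_{c\in[2]}$ needs $O(1)$ reads of variable $j$ and no other reads.

\emph{The central family.} Suppose there are $g$ free ports. The controls form at most $g+1$ runs of consecutive ports. Let $\Sigma$ act as the identity on the core wires of the free ports, and merge the single output wires of each run into one wire carrying their sum modulo two. This is a matchgate matrix, because the indicator of even parity is $\Gamma_A$ for the matrix $A$ with all entries above the diagonal equal to $1$.

Define $C_c$ from $H$ as follows. Apply $P_1$ at each free port. Contract each control $j$ with $w_{j,c_j}$. In place of each run, insert one wire pinned to the sum modulo two of its $\sigma_{j,c_j}$. Then $C_c$ is a matchgate on $O(g+1)$ wires, and it has the parity of $H$ or is zero. It depends only on the $b-g$ control variables.

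If $g=b$, this family is constant. Otherwise $b/(b-g)\le g+1$, and Corollary~\ref{cor:controlled} bounds its reads by
\[
 O\Bigl((g+1)\frac{2^{(b-g)/2}}{b-g}\Bigr)
 =O\Bigl(\frac{(g+1)^2}{2^{g/2}}\cdot\frac{2^{b/2}}b\Bigr)
 =O\Bigl(\frac{2^{b/2}}b\Bigr).
\]
By~\eqref{eq:free} and~\eqref{eq:control}, the family $G_c=(\bigotimes_jT_{j,c_j})\,\Sigma\,C_c$ satisfies~\eqref{eq:reencode}. It is read-$O(2^{b/2}/b)$, and Lemma~\ref{lem:reencode} completes the proof.
\end{proof}

\section{Discussion and Future Directions}\label{sec:discussion}

On a fixed domain, the parameter count for closed stars gives the exact worst-case obstruction to base collapse, to first order. Several finer questions remain open.

\subsection{Constants and growing domains}

We have not found the leading constants in Theorem~\ref{thm:coupled} or Theorem~\ref{thm:deficient}(i). In the latter, the tables with prescribed port kernels form a proper subspace of all tables, so the surjectivity argument does not apply directly. When $q$ grows with $a$, Theorem~\ref{thm:cluster} still applies, but we do not know the optimal power of $q$.

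\subsection{Explicit constructions}

Theorem~\ref{thm:sharp} uses the implicit function theorem, so it does not provide rational weights for rational tables. Proposition~\ref{prop:balanced} does, at the cost of a factor depending only on $q$. On the lower-bound side, Lemma~\ref{lem:star} and the Schwartz--Zippel lemma show that a random table with $O_q(a^2)$ bits per entry is asymptotically extremal with high probability. We do not know a deterministic construction in time polynomial in $q^a$.

\subsection{Individual languages}

Our general bounds concern the worst case. Lemma~\ref{lem:reencode} bounds the width of an individual language by the reads needed for its families $(G_c)$, but it does not characterize that width. As in~\cite{LM}, all our results are about exact labelled equivalence, and they imply no computational hardness.

\end{document}
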